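\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}
\title{An elementary proof of the arithmetic count of lines on a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass and Wickelgren proved that the lines on a smooth cubic surface over a field $k$, weighted by their types, add up to $15\form{1}+12\form{-1}$ in the Grothendieck--Witt group of $k$. We prove this by a direct computation on the given surface, with no Euler class, duality theory or special example. Lagrange interpolation evaluates the contribution of the ten lines meeting a given line, and a tritangent plane accounts for the other sixteen. Each of these two contributions turns out to depend only on the type of the given line.
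\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the Kass--Wickelgren count of the lines on a smooth cubic surface $V\subset\bbP^3_k$. Over the complex numbers there are $27$ lines, by the theorem of Cayley and Salmon \cite{Cayley}. Over the real numbers, Segre \cite{Segre} divided the real lines into hyperbolic and elliptic ones, and the former always outnumber the latter by $3$ \cite{FK13, OT}. The arithmetic count contains both statements.

Suppose that $\operatorname{char}k\neq2$, and let $\ell$ be a line on $V$ with field of definition $k(\ell)$. A plane through $\ell$ cuts $V$ in $\ell$ and a residual conic. The pairs of points in which these conics meet $\ell$ are the orbits of an involution of $\ell$. The \emph{type} of $\ell$ is the class $\tau(\ell)\in k(\ell)^*/(k(\ell)^*)^2$ such that the fixed points of the involution have field of definition $k(\ell)(\sqrt{\tau(\ell)})$.

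\begin{tm}[Main Theorem; {\cite[Theorem 2]{KW}}]\label{main}
Let $V$ be a smooth cubic surface over a field $k$ of characteristic not $2$. Then
\begin{equation}\label{count}
\sum_{\ell\subset V}\Tr_{k(\ell)/k}\form{\tau(\ell)}=15\form{1}+12\form{-1}\quad\text{in }\GW(k),
\end{equation}
where $\ell$ runs over the closed points of the scheme of lines on $V$.
\end{tm}

The field may be finite or imperfect, and $V$ need not be general. In characteristic $2$ the involution can fail to exist, but \eqref{count} remains true if the type is defined as a resultant (Proposition~\ref{two}).

We deduce Theorem~\ref{main} from a finer statement. Write $H=\form{1}+\form{-1}$.

\begin{tm}\label{refined}
In the setting of Theorem~\ref{main}, let $\ell\subset V$ be a line defined over $k$, of type $d$. The ten lines meeting $\ell$ and the sixteen lines skew to $\ell$ contribute, respectively,
\[
\form{1}+\form{d}+4H\qquad\text{and}\qquad 2\form{1}+2\form{-d}+6H
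\]
to the left-hand side of \eqref{count}.
\end{tm}

When the contribution $\form{d}$ of $\ell$ is added, $d$ cancels and $3\form{1}+12H$ remains. This suffices for every $V$: since $27$ is odd, $V$ acquires a line over an extension of odd degree, and such an extension loses no information about $\GW(k)$.

The proof of Theorem~\ref{refined} goes as follows. The lines meeting $\ell$ come in five pairs, indexed by the roots $\theta$ of a quintic $\Delta$. Their types are $-w/\Delta'(\theta)$, where $w$ is a coordinate of the point of intersection with $\ell$. The values of the resulting bilinear form are sums $\sum_\theta h(\theta)/\Delta'(\theta)$, which Lagrange interpolation evaluates. Applying the answer to the two lines of one pair then gives the contribution of the lines skew to $\ell$.

\subsection{Relation to other work}
The earlier proofs that we know all identify the left-hand side of \eqref{count} with an Euler number of $\operatorname{Sym}^3\mathcal S^\vee$ on the Grassmannian; see \cite{PauliNotes} for a recent account. Kass and Wickelgren \cite{KW} show that this number is independent of $V$ by means of Scheja--Storch forms, Harder's theorem and a study of singular cubics. They then evaluate it on the Fermat and Clebsch surfaces. Bachmann and Wickelgren \cite{BW} obtain the independence from coherent duality, and use Hermitian $K$-theory to reduce the evaluation to the real and complex counts. Levine \cite{Levine} computes the Euler number with Witt-valued characteristic classes, and Pauli \cite{PauliM2} computes it by machine. These methods apply to many other problems, and to singular cubics with finitely many lines. Ours is confined to smooth cubic surfaces. In exchange, it needs only elementary algebraic geometry and two textbook facts about quadratic forms, and it assumes neither the real nor the complex count.

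Several ingredients are borrowed. The quintic $\Delta$ and the sorting of the lines by a tritangent plane come from the classical proof that there are $27$ lines, as presented in \cite[\S7]{Reid}. Lemma~\ref{type} is a form of the resultant formula of \cite[\S3]{KW}, and the tangent space computation in Lemma~\ref{etale} appears in \cite[\S5]{KW}; we prove both. The evaluation of traces with denominator $\Delta'$ goes back to Euler. Extensions of odd degree are used in \cite{KW} to enlarge finite fields. Bayer-Fluckiger and Serre \cite[Theorem 3]{BS} use them as we do, to make one of the $27$ lines rational, in their study of other quadratic forms attached to $V$. Over the reals, Finashin and Kharlamov \cite{FK26} refine signed counts of curves by the degree on the fibers of a conic bundle, which is similar in spirit to Theorem~\ref{refined}. We have not found Theorem~\ref{refined} over a general field, or the computation in Proposition~\ref{ten}, in the literature.

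\section{Notation and conventions}\label{notation}

Unless stated otherwise, $k$ has characteristic not $2$. We fix a separable closure $k_s$ and a smooth cubic surface $V=\{f=0\}\subset\bbP^3_k$. From now on a \textbf{line} is a line over the algebraic closure. For a line $\ell\subset V$, let $N(\ell)$ be the set of other lines on $V$ that meet $\ell$, and let $S(\ell)$ be the set of lines on $V$ skew to $\ell$.

The ring $\GW(k)$ is the Grothendieck ring of nondegenerate symmetric bilinear forms over $k$, and $\form{a}$ is the class of $(u,v)\mapsto auv$. For a finite \'etale $k$-algebra $K$, the map $\Tr_{K/k}$ composes a form over $K$ with the trace of $K$. We use two standard facts.
\begin{itemize}
\item[(A)] A nondegenerate form of rank $2n$ that vanishes identically on a subspace of dimension $n$ has class $nH$ \cite[I.3.4]{Lam}. In particular, $\form{a}+\form{-a}=H$ and $\Tr_{K/k}H=[K:k]H$.
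\item[(B)] If $k'/k$ is finite of odd degree, then $\GW(k)\to\GW(k')$ is injective. This follows from Springer's theorem that anisotropic forms over $k$ stay anisotropic over $k'$ \cite[VII.2.7]{Lam}.
\end{itemize}

Finally, let $\Delta$ be a separable quintic with leading coefficient $\kappa$, and let $h=\sum_{j\le4}h_jt^j$. Comparing coefficients of $t^4$ in Lagrange's formula $h(t)=\sum_\theta \frac{h(\theta)}{\Delta'(\theta)}\frac{\Delta(t)}{t-\theta}$ gives
\begin{equation}\label{lagrange}
\sum_{\Delta(\theta)=0}\frac{h(\theta)}{\Delta'(\theta)}=\frac{h_4}{\kappa}.
\end{equation}

\section{Lines and their types}

Here we express the count as a single bilinear form and give a formula for the type.

Given a line $\ell\subset V$, choose coordinates $x,y,s,t$ with $\ell=\{s=t=0\}$, and write
\[
f=sP+tQ
\]
with $P,Q$ quadratic. Along $\ell$ we have $df=P\,ds+Q\,dt$. Since $V$ is smooth, the restrictions $P_\ell(x,y)$ and $Q_\ell(x,y)$ have no common zero. The map $[P_\ell:Q_\ell]\colon\ell\to\bbP^1$, which records the tangent plane to $V$, therefore has degree $2$. The residual conic in the plane $t=\theta s$ is $P+\theta Q=0$, so the involution of $\ell$ is the covering involution of this map.

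\begin{lm}\label{etale}
In any characteristic, the scheme of lines on $V$ is finite, \'etale and nonempty.
\end{lm}
\begin{proof}
We may assume that $k$ is algebraically closed. The lines of $\bbP^3$ near $\ell$ are given by $s=\lambda(x,y)$, $t=\mu(x,y)$, with $\lambda,\mu$ linear. The condition $f(x,y,\lambda,\mu)=0$ consists of four equations in the four coefficients of $\lambda,\mu$. Its linear part $(\lambda,\mu)\mapsto\lambda P_\ell+\mu Q_\ell$ is injective, because $P_\ell$ and $Q_\ell$ are coprime quadratics. So the scheme is \'etale and, being projective, finite.

The pairs consisting of a line and a cubic surface containing it form a $\bbP^{15}$-bundle over the Grassmannian, an irreducible projective variety of dimension $19$. By the same computation, $\{s=t=0\}$ is an isolated line on the cubic $sx^2+ty^2=0$. Thus the projection to the $\bbP^{19}$ of cubics has a fiber with an isolated point, and so is surjective.
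\end{proof}

All lines on $V$ are therefore defined over $k_s$, and the closed points in \eqref{count} are the Galois orbits of lines.

\begin{df}
For a $\Gal(k_s/k)$-stable set $X$ of lines on $V$, put
\[
n_k(X)=\sum_m\Tr_{k(m)/k}\form{\tau(m)},
\]
where $m$ runs over representatives of the orbits in $X$.
\end{df}

Let $A_X=\prod_m k(m)$ be the algebra of Galois-equivariant functions $X\to k_s$. It has dimension $\#X$ over $k$. If $\alpha\in A_X$ represents the type at every line, then $n_k(X)$ is the class of the form
\begin{equation}\label{traceform}
A_X\times A_X\to k,\qquad (g,h)\mapsto\sum_{m\in X}\alpha(m)g(m)h(m).
\end{equation}

\begin{rmk}\label{extend}
The algebra $A_X$ and the types are compatible with extension of the ground field, so $n_k(X)$ maps to $n_{k'}(X)$ in $\GW(k')$. By (B), a formula for $n_k(X)$ may be checked after an extension of odd degree. We may also assume that $k$ is infinite. Indeed, a finite field can be replaced by the union of its extensions of degree $3^j$, since an isometry over the union is defined at a finite stage.
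\end{rmk}

\begin{lm}\label{type}
Suppose that $\ell$ and the expression $f=sP+tQ$ are defined over a field $L$, and that the two zeros of $P_\ell$, counted with multiplicity, are represented by vectors $p,p'$ with entries in $L$. Then $\tau(\ell)=Q(p)Q(p')$ in $L^*/(L^*)^2$.
\end{lm}
\begin{proof}
A double zero of $P_\ell$ is an $L$-rational fixed point of the involution, and in that case both sides are squares. Otherwise, take coordinates on $\ell$ with $p=(1,0)$ and $p'=(0,1)$, and put $z=x/y$. Then $Q_\ell/P_\ell$ is a constant multiple of $Q(p)z+\gamma+Q(p')/z$ for some $\gamma\in L$. The involution is $z\mapsto Q(p')/(Q(p)z)$, and its fixed points are given by $z^2=Q(p')/Q(p)$.
\end{proof}

\section{The ten lines meeting a given line}\label{section:ten}

In this section $\ell\subset V$ is a line defined over $k$. We compute $n_k(N(\ell))$, assuming, as Remark~\ref{extend} allows, that $k$ is infinite.

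\begin{lm}\label{normal}
There are coordinates over $k$ in which $\ell=\{s=t=0\}$ and
\begin{equation}\label{normalform}
f=s(x^2+dy^2)+txy+s^2(ax+by)+s^3c(t/s).
\end{equation}
Here $a,b\in k$, the element $d\in k^*$ represents $\tau(\ell)$, and $c$ is a polynomial of degree exactly $3$. The plane $s=0$ contains no line of $V$ other than $\ell$.
\end{lm}
\begin{proof}
Choose $p\in\ell(k)$ that is not fixed by the involution and whose tangent plane contains no other line of $V$. By Lemma~\ref{etale}, this excludes only finitely many points. Take that plane to be $s=0$. Then $Q_\ell$ vanishes at $p$ and at its image under the involution, so we can choose $x,y$ with $Q_\ell=xy$. After adding a multiple of $s$ to $t$ and rescaling $s$, we have $P_\ell=x^2+dy^2$ with $d\ne0$. Lemma~\ref{type}, with $P$ and $Q$ exchanged, gives $\tau(\ell)=d$.

Setting $s=1$, we now have
\[
f=x^2+txy+dy^2+(a_2t^2+a_1t+a)x+(b_2t^2+b_1t+b)y+c(t),\qquad \deg c\le3.
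\]
The substitution $(x,y)\mapsto(x-b_2t,\,y-a_2t)$ reduces us to the case $a_2=b_2=0$. In that case $(x,y)\mapsto(x-b_1,\,y-a_1)$ makes $a_1=b_1=0$. The residual conic in the plane $s=0$ is then $xy+c_3t^2=0$, where $c_3$ is the coefficient of $t^3$ in $c$. It contains no line, so $c_3\neq0$.
\end{proof}

The residual conic in the plane $t=\theta s$ is defined by
\[
C_\theta=x^2+\theta xy+dy^2+axs+bys+c(\theta)s^2 .
\]
The determinant of this quadratic form is $-\Delta(\theta)/4$, where
\[
\Delta(t)=(t^2-4d)\,c(t)-abt+da^2+b^2
\]
is a quintic with leading coefficient $c_3$. So $N(\ell)$ consists of the components of the conics $C_\theta$ with $\Delta(\theta)=0$. For $m\in N(\ell)$, write the conic containing it as
\[
C_\theta=(x+wy+rs)(x+\bar wy+\bar rs),
\]
where the first factor defines $m$. Call the line defined by the second factor $\bar m$. As functions of $m$, the quantities $\theta,w,r,\bar w,\bar r$ belong to $A_{N(\ell)}$. For any $g\in A_{N(\ell)}$ we put $\bar g(m)=g(\bar m)$, which agrees with this notation. Comparing coefficients gives
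\begin{equation}\label{relations}
w+\bar w=\theta,\qquad w\bar w=d,\qquad r+\bar r=a,\qquad w\bar r+\bar wr=b,\qquad r\bar r=c(\theta),
\end{equation}
and hence
\begin{equation}\label{relation2}
w\bar r^2+\bar wr^2=(r+\bar r)(w\bar r+\bar wr)-(w+\bar w)r\bar r=ab-\theta c(\theta).
\end{equation}

\begin{lm}\label{types}
The quintic $\Delta$ is separable, the set $N(\ell)$ has ten elements, and the type of $m\in N(\ell)$ is $-w\Delta'(\theta)$.
\end{lm}
\begin{proof}
Over $k(m)$, equation \eqref{normalform} can be written as
\[
f=(x+wy+rs)\,\widetilde P+(t-\theta s)\,\widetilde Q,
\]
where $\widetilde P=s(x+\bar wy+\bar rs)$ and $\widetilde Q$ restricts to $xy+c'(\theta)s^2$ on the plane $t=\theta s$. As $\widetilde P$ and $\widetilde Q$ have no common zero on $m$, the form $\widetilde P$ does not vanish identically on $m$. So $\bar m\ne m$. The zeros of $\widetilde P$ on $m$ are the points $m\cap\ell$ and $m\cap\bar m$, which may coincide. Their coordinates $(x,y,s)$ are
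\[
p=(-w,\,1,\,0),\qquad p'=(w\bar r-\bar wr,\ r-\bar r,\ \bar w-w).
\]
We have $\widetilde Q(p)=-w$ and, by \eqref{relations} and \eqref{relation2},
\begin{align*}
\widetilde Q(p')&=(w+\bar w)r\bar r-(w\bar r^2+\bar wr^2)+(w-\bar w)^2c'(\theta)\\
&=2\theta c(\theta)-ab+(\theta^2-4d)c'(\theta)=\Delta'(\theta).
\end{align*}
Lemma~\ref{type} now gives the type. Since $\widetilde Q(p')\neq0$, every root of $\Delta$ is simple. So there are five roots, and each gives two lines.
\end{proof}

\begin{pr}\label{ten}
If $\ell$ is defined over $k$ and has type $d$, then $n_k(N(\ell))=\form{1}+\form{d}+4H$.
\end{pr}
\begin{proof}
By Lemma~\ref{types}, we may take $\alpha=-w/\Delta'(\theta)$ in \eqref{traceform}. Grouping $m$ with $\bar m$, we see that $n_k(N(\ell))$ is the class of the nondegenerate rank $10$ form
\[
\beta(g,h)=-\sum_{\Delta(\theta)=0}\frac{[g,h]}{\Delta'(\theta)},\qquad\text{where } [g,h]=wgh+\bar w\bar g\bar h .
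\]
The bracket is bilinear over $k[\theta]$. By \eqref{relations} and \eqref{relation2}, it takes the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & 1 & \bar w & \bar r & \bar wr\\ \hline
1 & \theta & 2d & b & da\\
\bar w & 2d & d\theta & da & db\\
\bar r & b & da & ab-\theta c(\theta) & 2d\,c(\theta)\\
\bar wr & da & db & 2d\,c(\theta) & d\,(ab-\theta c(\theta))
\end{array}
\]
By \eqref{lagrange}, whenever $[g,h]$ is a polynomial in $\theta$ of degree at most $4$, the value $\beta(g,h)$ is $-1/c_3$ times its coefficient of $\theta^4$. The lower right block of the table therefore shows that $\bar r$ and $\bar wr$ are an orthogonal basis of a plane $U$ of class $\form{1}+\form{d}$. The rest of the table shows that
\[
W=\operatorname{span}_k(1,\ \theta,\ \bar w,\ \theta\bar w)
\]
is orthogonal both to itself and to $U$, since the brackets involved have degree at most $3$.

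Because $\theta\bar w=\bar w^2+d$ and $d\ne0$, the space $\bar wW$ is the span of $1,\bar w,\bar w^2,\bar w^3$. The function $\bar w$ takes at least five values, as it determines $\theta=\bar w+d/\bar w$. So these four powers are linearly independent, and $\dim W=4$. By (A), the rank $8$ form $U^\perp$ has class $4H$.
\end{proof}

\section{Counting all the lines}

We now apply Proposition~\ref{ten} to the other two lines in a tritangent plane through $\ell$. This completes the proof of Theorem~\ref{refined}.

\begin{pr}\label{sixteen}
If $\ell$ is defined over $k$ and has type $d$, then $n_k(S(\ell))=2\form{1}+2\form{-d}+6H$.
\end{pr}
\begin{proof}
Keep the notation of Section~\ref{section:ten}. The quintic $\Delta$ has an irreducible factor of odd degree, so by Remark~\ref{extend} we may assume that it has a root in $k$. The corresponding plane $\Pi$ cuts $V$ in three distinct lines $\ell,m,\bar m$. Put $K=A_{\{m,\bar m\}}$, and write $K\cong k[z]/(z^2-\delta)$ with $\delta\in k^*$. This algebra is either the quadratic field $k(m)$ or $k\times k$.

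Any other line of $V$ meets $\Pi$ in a single point, which lies on $\ell\cup m\cup\bar m$. The point cannot lie on two of these lines: otherwise $\Pi$ would be the tangent plane there, and would contain every line of $V$ through the point. Hence
\[
S(\ell)=M\sqcup\overline M,\qquad M=N(m)\smallsetminus\{\ell,\bar m\},\qquad \overline M=N(\bar m)\smallsetminus\{\ell,m\}.
\]
Proposition~\ref{ten}, applied to $m$ over $k(m)$, gives
\begin{equation}\label{eight}
n_{k(m)}(M)=\form{1}+\form{\tau(m)}+4H-\form{d}-\form{\tau(\bar m)}.
\end{equation}
If $K$ is a field, the $\Gal(k_s/k)$-orbits in $S(\ell)$ correspond to the $\Gal(k_s/K)$-orbits in $M$, with the same stabilizers. So $n_k(S(\ell))$ is the trace of \eqref{eight} from $K$ to $k$. If $K=k\times k$, then $n_k(S(\ell))$ is the sum of \eqref{eight} and its counterpart for $\bar m$, which is again a trace from $K$. In both cases the terms $\form{\tau(m)}$ and $\form{\tau(\bar m)}$ are conjugate under the nontrivial automorphism of $K$, so their traces cancel. Put $\varepsilon=\form{1}-\form{d}\in\GW(k)$. We obtain
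\[
n_k(S(\ell))=8H+\varepsilon\cdot\Tr_{K/k}\form{1}=8H+\varepsilon\cdot(\form{2}+\form{2\delta}).
\]

By \eqref{relations}, multiplication by $w\in K$ scales the norm form $\form{1}+\form{-\delta}$ of $K$ by $w\bar w=d$. Thus $\varepsilon\cdot(\form{1}+\form{-\delta})=0$. Also $\varepsilon\cdot(\form{\delta}+\form{-\delta})=\varepsilon H=0$, so $\varepsilon\form{\delta}=\varepsilon$. Finally, $2\form{2}=2\form{1}$, because $2u^2+2v^2=(u+v)^2+(u-v)^2$. Therefore
\[
n_k(S(\ell))=8H+2\varepsilon=2\form{1}+2\form{-d}+6H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemma~\ref{etale}, the surface contains a line over $k_s$. Taking ranks in Propositions~\ref{ten} and~\ref{sixteen} over $k_s$ shows that it contains exactly $1+10+16=27$ lines. Some Galois orbit of lines thus has odd size. By Remark~\ref{extend}, we may assume that $V$ contains a line $\ell$ defined over $k$. If $d$ is its type, then the left-hand side of \eqref{count} is
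\begin{align*}
\form{d}+n_k(N(\ell))+n_k(S(\ell))&=3\form{1}+2(\form{d}+\form{-d})+10H\\
&=15\form{1}+12\form{-1}.\qedhere
\end{align*}
\end{proof}

We close with characteristic $2$. A change of the coordinates $s,t$ or $x,y$ multiplies the resultant $\Res(P_\ell,Q_\ell)$ by an even power of a determinant, so its square class depends only on $\ell$. We can choose $s,t$ so that $P_\ell$ vanishes at a $k(\ell)$-point. Both of its zeros $p,p'$ are then rational, and the resultant is $Q(p)Q(p')$ up to a square. By Lemma~\ref{type}, the formula $\tau(\ell)=\Res(P_\ell,Q_\ell)$ therefore extends the definition of the type to all characteristics.

\begin{pr}\label{two}
With this definition, \eqref{count} also holds when $\operatorname{char}k=2$.
\end{pr}
\begin{proof}
There is a complete discrete valuation ring $R$ with residue field $k$ whose fraction field $F$ has characteristic $0$ \cite[Theorem 29.1]{Matsumura}. Lift $f$ to $R$. The resulting surface is smooth over $R$, since its nonsmooth locus is proper and misses the closed fiber. By the Jacobian computation in Lemma~\ref{etale}, its scheme of lines is finite \'etale over $R$, so it is the spectrum of a product of local rings $R_j$. The resultant of the line over $R_j$ is a unit $\alpha_j$. Thus $\bigoplus_j\Tr_{R_j/R}\form{\alpha_j}$ is a nondegenerate form over $R$ that gives the left-hand side of \eqref{count} over both $F$ and $k$.

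By Theorem~\ref{main} over $F$, this form has rank $27$ and has Witt class $3\form{1}$ over $F$. The Witt group of a Dedekind domain injects into that of its fraction field \cite[IV.3.3]{MH}, so the Witt class is $3\form{1}$ over $R$, and hence over $k$.

Rank and Witt class determine an element of $\GW(k)$, even in characteristic $2$. Indeed, the kernel of the map to the Witt group is generated by the planes $E_u=\left(\begin{smallmatrix}u&1\\1&0\end{smallmatrix}\right)$. These all have the same class, since $E_u\oplus\form{-u}\cong E_0\oplus\form{-u}$ for $u\neq0$.
\end{proof}

\end{document}
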